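# Mosco convergence of graph-directed nonlocal energies: all orders, all indices, and no lower bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** Aboud, Alonso Ruiz and Vaughan constructed graph-directed discrete energies $\mathcal E_i^{(n)}$, $i\ge1$. Under two-sided fractional bounds of order $s$ on the kernels, they obtained Mosco convergence for $i=1$ and $s<\frac12$, and they conjectured it for all $i$ and all $s\in(0,1)$. We prove the conjecture, and we prove it without the lower bound. The existence of the limit energy, which is implicit in their statement, is not automatic; we give a necessary and sufficient condition for it. We also show that for $i\le2$ every nonzero limit is comparable to an explicit form determined by at most two edge weights, and we identify its domain.

## 1. Setting and results

### 1.1 The energies

We recall the construction of [AAV]. Fix $i\ge1$ and positive weights $r_{j,j'}$, where $j,j'\ge1$ and $j'\in\{2j-2,2j-1,2j\}$. Throughout, $N=i2^n$ and
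$$X=[0,\tfrac1i]\cup[1-\tfrac1i,1],\qquad \Delta=\{(x,y):0<x<\tfrac1i,\ 1-\tfrac1i<y<1,\ x<y\}.$$

The set $W_n$ of *wires* of level $n$ consists of the integer pairs $w=(a,b)$ with $0\le a<2^n$, $N-2^n<b\le N$ and $a<b$. The wire joins the nodes $a/N$ and $b/N$. Its *type* is $j(w)=b-a$ and its length is $j(w)/N$. Let $V_n$ be the set of nodes.

The *children* of $(a,b)$ are $(2a,2b)$, $(2a,2b-1)$, $(2a+1,2b)$ and, if $b-a\ge2$, $(2a+1,2b-1)$. Each wire $(a,b)$ of positive level has the unique parent $(\lfloor a/2\rfloor,\lceil b/2\rceil)$. The level-zero wire has conductance $1$, and a child $w'$ of $w$ has conductance
$$c(w')=c(w)/r_{j(w),j(w')}.\tag{1}$$
The energy $\mathcal E_i^{(n)}$ of [AAV, Definition 3.1] is
$$\mathcal E_n(v)=\sum_{w=(a,b)\in W_n}c(w)\,|v(a/N)-v(b/N)|^2 .$$
For continuous $u$ we write $\mathcal E_n(u)$ for $\mathcal E_n(u|_{V_n})$.

Fix $s\in(0,1)$. Up to the values of the constants $\lambda,\Lambda>0$, the two parts of [AAV, Assumption 4.2] say that, for all $n$ and all $w\in W_n$,
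$$\textbf{(U)}\quad N^2c(w)\le\Lambda\,(j(w)/N)^{-1-2s},\qquad\qquad \textbf{(L)}\quad N^2c(w)\ge\lambda\,(j(w)/N)^{-1-2s}.$$

For $i=1$, the cell of a node $p$ is $[p-\frac1{2N},p+\frac1{2N})\cap X$. For $i\ge2$, it is $[p,p+\frac1N)$ if $p<\frac12$ and $(p-\frac1N,p]$ if $p>\frac12$. The operator $\operatorname{Ext}_n$ extends a function on $V_n$ constantly over cells, and $\operatorname{Avg}_n$ takes cell averages. We give each node the length of its cell as its mass.

We say that $\mathcal E_n$ *Mosco converges* to $\mathcal E:L^2(X)\to[0,\infty]$ if:

- **(M1)** $\operatorname{Ext}_nv_n\rightharpoonup u$ weakly in $L^2$ implies $\liminf\mathcal E_n(v_n)\ge\mathcal E(u)$.
- **(M2)** Every $u\in L^2$ admits $v_n$ with $\operatorname{Ext}_nv_n\to u$ strongly and $\limsup\mathcal E_n(v_n)\le\mathcal E(u)$.

For $\Gamma$-convergence, (M1) is required only for strongly convergent sequences.

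### 1.2 Previous results

Assuming both (U) and (L), [AAV] obtain Mosco convergence for $i=1$, $s<\frac12$ (Theorem 5.2), and $\Gamma$-convergence for all $i$ and $s$ (Theorem 5.4). Their Remark 5.3 gives Mosco convergence for all $i$ and $s$ under an additional hypothesis of Chen, Kim and Kumagai [CKK], namely that refinement almost decreases the energy. They conjecture that this hypothesis is unnecessary. I know of no later progress on this question.

In all these statements the limit energy is *defined* as the pointwise limit of the $\mathcal E_n$. The existence of that limit has to be read as a hypothesis: Example 1 below shows that it does not follow from (U) and (L).

In the continuum, Bellido and Evgrafov [BE], building on [FRS], showed that $H$-convergence of uniformly elliptic fractional operators is equivalent to weak-* convergence of their coefficients. Their proof and the Mosco convergence proof in [AAV] both use a compact Sobolev embedding. No such embedding exists for $i\ge2$, and none is given a priori without (L).

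### 1.3 New results

Write $\nabla u(x,y)=u(x)-u(y)$. For a kernel $J\ge0$ and $\sigma\in\mathbb R$, put
$$Q_J(u)=\iint_\Delta J\,|\nabla u|^2,\qquad [u]_\sigma^2=\iint_\Delta\frac{|\nabla u|^2}{(y-x)^{1+2\sigma}}.$$
By Fatou's lemma, $\mathcal F^{\max}=\{u\in L^2:Q_J(u)<\infty\}$ is a Hilbert space with squared norm $Q_J(u)+\|u\|_2^2$.

**Theorem 1.** *Let $i\ge1$ and $s\in(0,1)$, and assume only* (U). *The following are equivalent.*

- (a) *$\lim_n\mathcal E_n(u)$ exists for every Lipschitz $u$.*
- (b) *For every $t\in(0,1)$, the total conductance $Z_n(t)$ of the level-$n$ wires of length greater than $t$ converges.*
- (c) *$\mathcal E_n$ has a $\Gamma$-limit.*
- (d) *$\mathcal E_n$ has a Mosco limit.*

*In that case there is a kernel $0\le J\le\Lambda(y-x)^{-1-2s}$ such that the limit in* (a) *is $Q_J(u)$. The Mosco limit $\mathcal E$ equals $Q_J$ on the closure $\mathcal F$ of $\operatorname{Lip}(X)$ in $\mathcal F^{\max}$, and equals $+\infty$ elsewhere.*

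If $i\ge3$ or $J=0$, then $Q_J$ is bounded and $\mathcal F=\mathcal F^{\max}=L^2$. For the remaining cases, define $\alpha,\beta\in\mathbb R$ by
$$A:=1/r_{1,1}=2^{2\alpha-1},\qquad B:=1/r_{2,2}=2^{2\beta-1}.$$
Let $d(x,y)$ be the length of the smallest dyadic interval containing $x$ and $y$.

**Theorem 2.** *Assume* (U) *and* (a), *and suppose that $J\ne0$.*

1. *If $i=2$, then $\beta\le s$, $Q_J(u)\asymp[u]_\beta^2$ and $\mathcal F=\mathcal F^{\max}$.*
2. *If $i=1$, then $\alpha,\beta\le s$ and*
$$Q_J(u)\asymp\iint_\Delta\frac{|\nabla u|^2}{(y-x)^{1+2\beta}}\,d(x,y)^{2\beta-2\alpha}.$$
*If $\alpha\le\max(\beta,\frac12)$, then $\mathcal F=\mathcal F^{\max}$. Otherwise $\mathcal F=\mathcal F^{\max}\cap C[0,1]$.*
3. *Let $i=1$ and $\alpha>0$, and let $H_n,H$ be the nonnegative operators of $\mathcal E_n,\mathcal E$. Then*
$$\operatorname{Ext}_n(1+H_n)^{-1}\operatorname{Avg}_n\longrightarrow(1+H)^{-1}\quad\text{in operator norm}.$$
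*In particular, $H$ has compact resolvent, and for each $k$ the $k$-th eigenvalue of $H_n$ converges to that of $H$.*

**Corollary 3 (the conjecture of [AAV]).** *Let $i\ge1$ and $s\in(0,1)$, and assume* (U), (L) *and* (a). *Then $\lim_n\mathcal E_n(\operatorname{Avg}_nu)$ exists in $[0,\infty]$ for every $u\in L^2$, and this functional is the Mosco limit $\mathcal E$. It satisfies $\lambda[u]_s^2\le\mathcal E(u)\le\Lambda[u]_s^2$. For $i=1$, the resolvents converge in norm.*

Coercivity of degenerate kernels is usually derived from quantitative nondegeneracy assumptions, as in [CS]. In Theorem 2 the only such assumption is $J\ne0$. Section 7 shows that neither (U) nor the structure (1) can be omitted from Theorem 1.

We assume (U) throughout Sections 2–6.

## 2. A monotone factorization and the weak lower bound

For $(x,y)\in\Delta$, put
$$w_n(x,y)=(\lfloor Nx\rfloor,\lceil Ny\rceil)\in W_n,\qquad J_n(x,y)=N^2c(w_n(x,y)).$$
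Then $w_{n+1}(x,y)$ is a child of $w_n(x,y)$, and
$$N(y-x)\le j(w_n(x,y))\le N(y-x)+2.\tag{2}$$
Hence $J_n\le\Lambda(y-x)^{-1-2s}$. Up to a null set, $\{w_n=(a,b)\}$ is the intersection of $\Delta$ with the square
$$R(a,b)=[\tfrac aN,\tfrac{a+1}N]\times[\tfrac{b-1}N,\tfrac bN].$$

Let $M_n(j)$ be the largest conductance of a level-$n$ wire of type $j$, or $0$ if there is no such wire. Define
$$\rho(w)=\frac{c(w)}{M_n(j(w))}\in(0,1],\qquad \rho_n(x,y)=\rho(w_n(x,y)),\qquad g_n(t)=N^2M_n(\lceil Nt\rceil)\quad(t>0).$$
The key observation is an instance of Bellman's optimality principle.

**Lemma 4.** *The ratio $\rho(w)$ does not increase from parent to child. Hence $\rho_n$ decreases at every point of $\Delta$ to a limit $\rho_\infty$. Moreover, with $x_n=\lfloor Nx\rfloor/N$ and $y_n=\lceil Ny\rceil/N$,*
$$J_n(x,y)=\rho_n(x,y)\,g_n(y-x_n)=\rho_n(x,y)\,g_n(y_n-x).\tag{3}$$

*Proof.* Let $w\in W_n$ have type $j$, and let $w'$ be a child of type $j'$. A wire attaining $M_n(j)$ also has a child of type $j'$. So $M_{n+1}(j')\ge M_n(j)/r_{j,j'}$, and (1) gives $\rho(w')\le\rho(w)$. Formula (3) follows from
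$$\lceil Ny\rceil-\lfloor Nx\rfloor=\lceil N(y-x_n)\rceil=\lceil N(y_n-x)\rceil.\qquad\blacksquare$$

Thus the kernels can oscillate only through a function of the length $y-x$.

We have $0\le g_n(t)\le\Lambda t^{-1-2s}$. So every subsequence has a further subsequence along which $g_n$ converges weak-* in $L^\infty(\delta,\infty)$, for all $\delta>0$, to a Borel function $0\le g(t)\le\Lambda t^{-1-2s}$. Call such a subsequence *admissible*, and call
$$J(x,y)=\rho_\infty(x,y)\,g(y-x)\tag{4}$$
its *limit kernel*. Let $\Delta^\delta=\Delta\cap\{y-x>\delta\}$.

**Proposition 5.** *Along an admissible subsequence with limit kernel $J$:*

1. *$J_n\to J$ weak-\* in $L^\infty(\Delta^\delta)$ for every $\delta>0$.*
2. *$\mathcal E_n(u)\to Q_J(u)<\infty$ for every Lipschitz $u$.*
3. *If $\operatorname{Ext}_nv_n\rightharpoonup u$ in $L^2$, then $\liminf\mathcal E_n(v_n)\ge Q_J(u)$.*

*Proof.* Fix $x$, and let $f\in L^1(\mathbb R)$ vanish outside $\{y:(x,y)\in\Delta^\delta\}$. By (3),
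$$\int J_n(x,y)f(y)\,dy=\int_\delta^\infty g_n(t)\,\rho_n(x,x_n+t)f(x_n+t)\,dt.$$
By dominated convergence, $\rho_n(x,\cdot)f\to\rho_\infty(x,\cdot)f$ in $L^1$. Translation is continuous in $L^1$, so the factor multiplying $g_n$ converges in $L^1(dt)$. Therefore
$$\int J_n(x,y)f(y)\,dy\longrightarrow\int J(x,y)f(y)\,dy\qquad\text{for each fixed }x.\tag{5}$$
The second formula in (3) gives the same statement for fixed $y$. Fubini's theorem and dominated convergence now give part 1.

For $v:V_n\to\mathbb R$, define $v^-(x)=v(x_n)$ on $(0,\frac1i)$ and $v^+(y)=v(y_n)$ on $(1-\frac1i,1)$. Then
$$\mathcal E_n(v)\ge\iint_{\Delta^\delta}J_n\,|v^-(x)-v^+(y)|^2.\tag{6}$$
The difference between the two sides is at most the energy of the wires of length at most $\delta+2/N$. There are at most $N$ wires of each type, so (U) gives
$$\sum_{j(w)\le\eta N}c(w)\Big(\frac{j(w)}N\Big)^2\le\Lambda N^{2s-2}\sum_{1\le j\le\eta N}j^{1-2s}\le C\eta^{2-2s}.$$
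If $v$ is the restriction of a Lipschitz $u$, the right side of (6) tends to $\iint_{\Delta^\delta}J|\nabla u|^2$. The error is $O((\delta+2/N)^{2-2s})$. Letting $\delta\to0$ proves part 2.

For part 3, note first that $v_n^\pm\rightharpoonup u$ on their respective intervals. For $i\ge2$ they are restrictions of $\operatorname{Ext}_nv_n$. For $i=1$, their squared norms are at most $2\|\operatorname{Ext}_nv_n\|_2^2$, and away from the endpoints they are translates of $\operatorname{Ext}_nv_n$ by $\pm\frac1{2N}$. So it suffices to test against $C_c(0,1)$.

Put
$$F_n(x)=\int\mathbf 1_{\Delta^\delta}J_n\nabla u\,dy,\qquad G_n(y)=\int\mathbf 1_{\Delta^\delta}J_n\nabla u\,dx.$$
By (5) and its counterpart, these converge almost everywhere to the same expressions with $J$ in place of $J_n$. They are dominated by $C_\delta(|u|+\|u\|_1)$, so they converge **strongly** in $L^2$. From (6) and $z^2\ge2z\zeta-\zeta^2$ we get
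$$\mathcal E_n(v_n)\ge2\langle F_n,v_n^-\rangle-2\langle G_n,v_n^+\rangle-\iint_{\Delta^\delta}J_n|\nabla u|^2.$$
The right side tends to $\iint_{\Delta^\delta}J|\nabla u|^2$. Let $\delta\to0$. ∎

**Lemma 6.** *Each of* (a), (b), (c) *implies that the limit kernel is unique up to null sets. Uniqueness implies* (a) *and* (b).

*Proof.* Let $f,h$ be Lipschitz, with the support of $f$ strictly to the left of that of $h$. Then
$$Q_J(f+h)-Q_J(f)-Q_J(h)=-2\iint_\Delta J(x,y)f(x)h(y).$$
So the values of $Q_J$ on Lipschitz functions determine $J$, and (a) implies uniqueness.

Suppose that $\mathcal G$ is a $\Gamma$-limit, $J$ is a limit kernel and $u$ is Lipschitz. Proposition 5(2) gives $\mathcal G(u)\le Q_J(u)$. Proposition 5(3), applied to a sequence from (M2), gives the reverse inequality. So (c) implies uniqueness.

Finally, let $P(\tau)=\int(\mathbf 1_\Delta\rho_\infty)(x,x+\tau)\,dx$. This function does not depend on the subsequence. By (2) and Proposition 5(1), along an admissible subsequence
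$$Z_n(t)\longrightarrow\iint_{\Delta^t}J=\int_t^1g(\tau)P(\tau)\,d\tau.$$
Under (b), any two weak limits $g,g'$ therefore satisfy $gP=g'P$ almost everywhere. Their kernels satisfy $\iint|J-J'|=\int|g-g'|P=0$.

Conversely, every subsequence has an admissible subsequence, so uniqueness implies (a) and (b). ∎

From here through Section 6 we assume that the limit kernel $J$ is unique. Proposition 5 then holds along the full sequence and along every subsequence. It remains to show that a weak limit of a sequence of bounded energy lies in $\mathcal F$, and not merely in $\mathcal F^{\max}$. These spaces can differ.

## 3. Nonzero limits are coercive

We first show that where $J$ is positive, it is bounded below along the entire line parallel to the diagonal. The proof is a density-point argument of the kind used by Marcinkiewicz and Calderón.

**Lemma 7.** *There is a Borel function $\kappa\ge0$ such that $J(x,y)\ge\kappa(y-x)$ almost everywhere on $\Delta$, and $\kappa(y-x)>0$ almost everywhere on $\{J>0\}$.*

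*Proof.* For a wire $w=(a,b)$ of level $n\ge1$ with parent $\hat w$, set
$$\epsilon(w)=\log\frac{\rho(\hat w)}{\rho(w)}=\log\frac{r_{j(\hat w),j(w)}\,M_n(j(w))}{M_{n-1}(j(\hat w))}\ \ge0.$$
This number depends only on $n$, on $j(w)$ and on the parity of $a$. Also $-\log\rho_\infty(z)=\sum_{n\ge1}\epsilon(w_n(z))$.

Define
$$\bar\epsilon_n(t)=\max\{\epsilon(w):w\in W_n,\ Nt\le j(w)\le Nt+2\},\qquad\rho_*(t)=\exp\Big(-\sum_{n\ge1}\bar\epsilon_n(t)\Big),$$
with $\max\emptyset=0$. By (2), $\rho_\infty(x,y)\ge\rho_*(y-x)$. Take $\kappa=\rho_*g$, with $g$ as in (4). It suffices to prove, for each $\eta>0$, that $\rho_*(y-x)>0$ almost everywhere on $F=\{\rho_\infty\ge\eta\}$.

Call a wire $w$ of positive level *good* if $|R(w)\cap F|\ge\frac12|R(w)|$. Summing over all levels,
$$\sum_{w\text{ good}}\epsilon(w)|R(w)|\le2\iint_F(-\log\rho_\infty)<\infty.$$
Hence $\Phi=\sum_{w\text{ good}}\epsilon(w)\mathbf 1_{7R(w)}$ is finite almost everywhere. Here $7R$ is the concentric dilate of $R$.

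Let $z=(x,y)\in F$ be a density point of $F$ with $\Phi(z)<\infty$. Choose a wire $(a,b)$ attaining $\bar\epsilon_n(y-x)$. Shift $a$ and $b$ by the same even integer so that $|a-Nx|\le1$. Then $|b-Ny|\le3$. Since $\Delta$ is open, for large $n$ the shifted pair is again a wire $w$. It has the same value of $\epsilon$, and $z\in7R(w)$. Since $z$ is a density point, $w$ is good for large $n$. Thus, for some $n_0$,
$$\sum_{n\ge n_0}\bar\epsilon_n(y-x)\le\Phi(z)<\infty.\qquad\blacksquare$$

For the rest of Sections 3–5, let $i\in\{1,2\}$ and $J\ne0$.

**Scaling.** The wire joining $\frac12-\frac1N$ and $\frac12+\frac1N$ has conductance equal to a constant times $B^n$. For $i=1$, every level-$n$ wire of type $1$ has conductance $A^n$. So (U) gives $\beta\le s$, and also $\alpha\le s$ if $i=1$. In particular $B<2$, and $A<2$ if $i=1$. If (L) also holds, then $\beta=s$, and $\alpha=s$ if $i=1$.

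By (1), if $w$ and $w'$ have the same type, the increasing affine map taking the endpoints of $w$ to those of $w'$ maps descendants to descendants. It multiplies their conductances by $c(w')/c(w)$.

Let $\Delta_*=(0,\frac12)\times(\frac12,1)$ and $\psi(x)=\frac14+\frac x2$. For a dyadic interval $I$ of level $m$, that is, of length $2^{-m}$, let $\phi_I$ be the increasing affine map of $[0,1]$ onto $\bar I$. The preceding observation gives $J_{n+1}(\psi x,\psi y)=4BJ_n(x,y)$ on $\Delta_*$ for $n\ge1$. For $i=1$ it also gives $J_{n+m}(\phi_Ix,\phi_Iy)=(4A)^mJ_n(x,y)$. Passing to the limit, almost everywhere,
$$J(\psi x,\psi y)=4B\,J(x,y)\ \text{ on }\Delta_*,\qquad J(\phi_Ix,\phi_Iy)=(4A)^mJ(x,y)\ \text{ on }\Delta\text{ if }i=1.\tag{7}$$

Write $u_S$ for the mean of $u$ on $S$, and put $\operatorname{Var}_Su=|S|^{-1}\int_S|u-u_S|^2$ and $\operatorname{Var}=\operatorname{Var}_{(0,1)}$. Let $\Omega=\Delta_*\cap\{y-x>\frac14\}$.

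**Lemma 8.** *For $u\in L^2(0,1)$, we have $\iint_\Omega J|\nabla u|^2\asymp\operatorname{Var}u$.*

*Proof.* The upper bound holds because $J$ is bounded on $\Omega$.

Let $T=\{t\in(0,1):\kappa(t)>0\}$. By Lemma 7, $\{J>0\}=\{y-x\in T\}$ up to a null set, so $|T|>0$. By (7), for almost every $t\in(0,1)$ we have $t\in T$ if and only if $t/2\in T$. Consequently
$$|T\cap(\tau,2\tau)|>0\qquad\text{for all }\tau\in(0,\tfrac12].\tag{8}$$

Put $k=\min(\kappa,1)\mathbf 1_{(1/4,1)}$. Let $Ku(x)=\int k(|x-y|)u(y)\,dy$, where the integral is over the half of $(0,1)$ not containing $x$. Let $h=K1$. Then
$$\iint_\Omega J|\nabla u|^2\ge q(u):=\iint_{\Delta_*}k(y-x)|\nabla u|^2=\langle(h-K)u,u\rangle.$$
With $\xi=|x-\frac12|$, we have $h(x)=\int_\xi^{\xi+1/2}k$. The interval of integration contains $(\tau,2\tau)$ for $\tau=\max(\xi,\frac14)$. By (8), the continuous function $h$ is strictly positive on $[0,1]$. Since $K$ is Hilbert–Schmidt, the nonnegative self-adjoint operator $h-K$ is Fredholm. It is therefore bounded below on the orthogonal complement of its kernel.

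It remains to show that this kernel consists of the constants. Suppose $q(u)=0$, and let $f=\mathbf 1_{\{u>\theta\}}$. Then $q(f)=0$, so $f=Kf/h$ almost everywhere. The right side is continuous on each half of $(0,1)$, so $f$ is constant on each half. The two constants agree because $q(f)=0$ and $k\ne0$. As $\theta$ is arbitrary, $u$ is constant. ∎

For $n\ge1$, let $D_n=2^{-n}\mathbb Z\cap(0,1)$. The *generation* of a dyadic point is $m(p)=\min\{n:p\in D_n\}$. For $p\in D_n$, put
$$S(p,n)=(p-2^{-n},p+2^{-n}),\qquad\nu_{p,n}(u)=\operatorname{Var}_{S(p,n)}u,\qquad\omega(p,n)=A^{m(p)}B^{\,n-m(p)}.$$

The sets $(\psi^k\times\psi^k)(\Omega)$, $k\ge0$, cover $\Delta_*$. The $k$-th set lies in $\{2^{-k-2}<y-x<2^{-k}\}$, so each point is covered at most twice. Lemma 8 and (7) yield
$$\iint_{\Delta_*}J|\nabla u|^2\asymp\sum_{n\ge1}B^n\,\nu_{1/2,n}(u).\tag{9}$$
For $i=2$, the left side is $Q_J(u)$. For $i=1$, the sets $(\phi_I\times\phi_I)(\Delta_*)$ partition $\Delta$ up to a null set, and so
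$$Q_J(u)\asymp\mathcal M(u):=\sum_{n\ge1}\sum_{p\in D_n}\omega(p,n)\,\nu_{p,n}(u).\tag{10}$$

The model kernels in Theorem 2 also satisfy (7). They are bounded above and below on $\Omega$, so the proof of Lemma 8 applies to them with $k$ a constant multiple of $\mathbf 1_{(1/4,1)}$. They therefore satisfy (9) and (10), respectively. This proves both comparability statements in Theorem 2.

## 4. Uniform discrete estimates

Let $\Pi_m$ be the operator that averages over the dyadic intervals of level $m$.

**Lemma 9.** *Let $i=1$. There is a constant $C$ such that, for all $0\le m\le n$ and all $v:V_n\to\mathbb R$:*

1. *If $A>1$, then $(\operatorname{osc}_{V_n\cap\bar I}v)^2\le CA^{-m}\mathcal E_n(v)$ for every dyadic $I$ of level $m$.*
2. *If $A>\frac12$, then $\|(1-\Pi_m)\operatorname{Ext}_nv\|_2^2\le C(2A)^{-m}\mathcal E_n(v)$.*

*In the first case, if $\operatorname{Ext}_nv_n\rightharpoonup u$ and $\liminf\mathcal E_n(v_n)<\infty$, then $u$ has a continuous representative.*

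*Proof.* Keeping only the descendants of the level-$m$ wires of type $1$ gives
$$\mathcal E_n(v)\ge A^m\sum_{|I|=2^{-m}}\mathcal E_{n-m}(v\circ\phi_I).\tag{11}$$

*Part 1.* Let $C_n$ be the best constant in $(\operatorname{osc}v)^2\le C_n\mathcal E_n(v)$. It is finite because the network is connected. Put $C_n^*=\max_{k\le n}C_k$. By (11), the asserted inequality holds with $C_n^*$ in place of $C$.

Suppose that $(C_n)$ is unbounded. Then $C_n=C_n^*\to\infty$ along a subsequence. Choose extremal functions $v_n$ with minimum $0$, maximum $1$ and $\mathcal E_n(v_n)=1/C_n$. Their piecewise linear interpolants have oscillation at most $A^{-m/2}$ on every closed dyadic interval of level $m\le n$. By linearity and $A<4$, the same holds for $m>n$.

By the Arzelà–Ascoli theorem, a subsequence of the interpolants converges uniformly to a continuous $u$ of oscillation $1$. The functions $\operatorname{Ext}_nv_n$ have the same limit. Proposition 5(3) gives $Q_J(u)=0$, contradicting Lemma 8. So $(C_n)$ is bounded. The same equicontinuity argument, applied to a subsequence of bounded energy, proves the last sentence of the lemma.

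*Part 2.* Now let $C_n$ be the best constant in $\operatorname{Var}(\operatorname{Ext}_nv)\le C_n\mathcal E_n(v)$. We have $(\operatorname{Ext}_nv)\circ\phi_I=\operatorname{Ext}_{n-m}(v\circ\phi_I)$ almost everywhere. So (11) again gives the asserted inequality with $C_n^*$.

If $C_n=C_n^*\to\infty$ along a subsequence, choose extremal functions whose extensions have mean $0$ and variance $1$. They satisfy $\|(1-\Pi_m)\operatorname{Ext}_nv_n\|_2^2\le(2A)^{-m}$ for $m\le n$, so the extensions are precompact in $L^2$. A limit $u$ has variance $1$ and $Q_J(u)=0$, again contradicting Lemma 8. ∎

## 5. Density of Lipschitz functions

**Proposition 10.** *Let $u\in\mathcal F^{\max}$. If $i=1$ and $A>\max(B,1)$, assume also that $u$ is continuous. Then $u\in\mathcal F$.*

*Proof.* The closed subspace $\mathcal F$ is weakly closed in $\mathcal F^{\max}$. So it suffices to find $u_\ell\in\mathcal F$ with $u_\ell\to u$ in $L^2$ and $\sup_\ell Q_J(u_\ell)<\infty$.

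**The case $i=2$.** Obtain $u_\ell$ by replacing $u$ on $S(\frac12,\ell)$ by its mean there. Then $u_\ell\to u$ in $L^2$, and no term on the right of (9) increases. On the subspace of functions constant on $S(\frac12,\ell)$, (9) shows that $Q_J$ is $L^2$-bounded. The Lipschitz members of that subspace are $L^2$-dense in it. So $u_\ell\in\mathcal F$.

**The case $i=1$.** By (10) we may work with $\mathcal M$. Let $\mathcal M_{\le\ell}$ be the part of the sum with $n\le\ell$. We first show that if $f$ is continuous, and affine on each dyadic interval of level $\ell\ge1$, then
$$\mathcal M(f)\le C\,\mathcal M_{\le\ell}(f),\tag{12}$$
with $C$ independent of $\ell$.

For $p\in D_\ell$ and $n>\ell$, we have $\nu_{p,n}(f)=4^{\ell-n}\nu_{p,\ell}(f)$. Since $B<4$, these terms sum over $n$ to at most $C\omega(p,\ell)\nu_{p,\ell}(f)$.

Every other dyadic point lies inside a level-$\ell$ interval $I$. Let $\delta_I$ be the increment of $f$ over $I$. Since $A<2$ and $B<4$, the points inside $I$ contribute at most
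$$\sum_{m>\ell}2^{m-\ell}\sum_{n\ge m}A^mB^{n-m}4^{\ell-n}\delta_I^2\le CA^\ell\delta_I^2.$$
One endpoint $q$ of $I$ has generation $\ell$, and $\omega(q,\ell)\nu_{q,\ell}(f)\ge A^\ell\delta_I^2/24$. This proves (12). We now treat three ranges of parameters.

*Range 1: $B\ge A$.* We use a quasi-interpolant in the style of Clément and Scott–Zhang, choosing the averaging side to suit the weights.

If $m(q)\ge2$, exactly one of the points $q\pm2^{-m(q)}$ has generation $m(q)-1$. Call it $\hat q$. For $q\in D_\ell$ with $m(q)\ge2$, let $I_q$ be the level-$\ell$ interval adjacent to $q$ on the side **away from** $\hat q$. For $q\in\{0,\frac12,1\}$, take any adjacent level-$\ell$ interval in $(0,1)$. Let $u_\ell$ be piecewise linear, with $u_\ell(q)=u_{I_q}$ for $q\in V_\ell$. Then $\|u_\ell\|_2^2\le2\|u\|_2^2$, and $u_\ell\to u$ uniformly if $u$ is continuous. Hence $u_\ell\to u$ in $L^2$ for every $u\in L^2$.

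Fix $S=S(p,n)$ with $n\le\ell$. By convexity,
$$\int_S|u_\ell-u_S|^2\le2^{-\ell}\sum_{q\in V_\ell\cap\bar S}|u_{I_q}-u_S|^2.$$
The terms with $I_q\subset\bar S$ sum to at most $2\int_S|u-u_S|^2$. Call any other $q$ *exceptional*. Such a $q$ is an endpoint of $S$ and lies in $D_n$. Let $I'\subset\bar S$ be the other level-$\ell$ interval adjacent to $q$. Then
$$2^{-\ell}|u_{I'}-u_S|^2\le\int_S|u-u_S|^2,\qquad2^{-\ell}|u_{I_q}-u_{I'}|^2\le2\int_{S(q,n)}|u-u_{S(q,n)}|^2.$$
It follows that
$$\nu_{p,n}(u_\ell)\le C\nu_{p,n}(u)+C\sum_{q\text{ exceptional}}\nu_{q,n}(u).\tag{13}$$

For exceptional $q$, exactly one of $p$ and $q$ has generation $n$.

- If $m(p)=n$, then $\omega(p,n)=A^n\le\omega(q,n)$.
- If $m(q)=n$, then $n\ge2$. Since $I_q$ lies on the side away from $p$, we have $p=\hat q$. Hence $\omega(p,n)=A^{n-1}B=(B/A)\,\omega(q,n)$.

Multiply (13) by $\omega(p,n)$, sum, and use (12). This gives $\mathcal M(u_\ell)\le C\mathcal M(u)$.

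*Range 2: $B<A\le1$.* Take $u_\ell=\Pi_\ell u$. For $n\le\ell$, Jensen's inequality gives $\nu_{p,n}(u_\ell)\le\nu_{p,n}(u)$. For $n>\ell$, only points $p\in D_\ell$ contribute, and $\nu_{p,n}(u_\ell)=\nu_{p,\ell}(u_\ell)$. Since $B<1$, we get $\mathcal M(u_\ell)\le C\mathcal M(u)$.

It remains to show that $\mathbf 1_{(q,1)}\in\mathcal F$ for each dyadic $q\in(0,1)$. For $k\ge m(q)$, let $f_k$ be the continuous ramp that rises linearly from $0$ to $1$ on $[q,q+2^{-k}]$. The finitely many terms of $\mathcal M(f_k)$ with $n<m(q)$ are bounded uniformly in $k$. For $m(q)\le n\le k$, only $p=q$ and $p=q+2^{-n}$ can contribute. Their contributions are at most $B^{n-m(q)}$ and $2^{n-k}$, respectively. By (12), $\sup_k\mathcal M(f_k)<\infty$, as required.

*Range 3: $A>\max(B,1)$ and $u$ is continuous.* Let $\mathcal M'(u)=\sum_n\sum_{p\in D_n}A^n\nu_{p,n}(u)$. This is $\mathcal M$ with $B$ replaced by $A$, and $\mathcal M\le\mathcal M'$. The interpolants of Range 1 satisfy $\mathcal M'(u_\ell)\le C\mathcal M'(u)$. So it suffices to show that $\mathcal M'(u)<\infty$.

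Fix $p$. For $n\ge m(p)$, let $I_n^\pm$ be the two level-$n$ intervals adjacent to $p$, and put $h_n^\pm=(\operatorname{Var}_{I_n^\pm}u)^{1/2}$. Continuity and telescoping give $|u_{I_n^\pm}-u(p)|\le\sqrt2\sum_{k\ge n}h_k^\pm$. Hence
$$\nu_{p,n}(u)\le C\sum_\pm\Big(\sum_{k\ge n}h_k^\pm\Big)^2.$$
Since $A>1$, Young's convolution inequality gives
$$\sum_{n\ge m(p)}A^n\Big(\sum_{k\ge n}h_k^\pm\Big)^2\le(1-A^{-1/2})^{-2}\sum_{k\ge m(p)}A^k(h_k^\pm)^2.$$
Sum over $p$. Each dyadic interval has two endpoints, so
$$\mathcal M'(u)\le C\sum_{k\ge1}A^k\sum_{|I|=2^{-k}}\operatorname{Var}_Iu\le C\mathcal M(u).$$
The last step holds because an open level-$k$ interval equals $S(p,k+1)$ for its midpoint $p$, and $\omega(p,k+1)=A^{k+1}$. ∎

## 6. Proofs of the main results

**Proof of Theorem 1.** Clearly (d) implies (c). By Lemma 6, it suffices to prove Mosco convergence to the stated $\mathcal E$ when the limit kernel is unique.

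For (M1), suppose that $\operatorname{Ext}_nv_n\rightharpoonup u$ and $\liminf\mathcal E_n(v_n)<\infty$. Proposition 5(3) gives $Q_J(u)\le\liminf\mathcal E_n(v_n)$, so we only need $u\in\mathcal F$. This is trivial if $i\ge3$ or $J=0$. Otherwise it follows from Proposition 10, with Lemma 9 supplying continuity when it is required.

For (M2), take $v_n=\operatorname{Avg}_nu$ if $u\notin\mathcal F$. If $u\in\mathcal F$, choose Lipschitz functions $f_k\to u$ in $\mathcal F^{\max}$. For each $k$, we have $\operatorname{Ext}_n(f_k|_{V_n})\to f_k$ in $L^2$ and $\mathcal E_n(f_k)\to Q_J(f_k)$. So $v_n=f_{k(n)}|_{V_n}$ works if $k(n)\to\infty$ slowly enough. ∎

**Proof of Theorem 2.** The bounds on $\alpha,\beta$ and the comparability statements were proved in Section 3. Proposition 10 gives all the statements about domains except the inclusion $\mathcal F\subset C[0,1]$ when $i=1$ and $A>\max(B,1)$. That inclusion follows from (M2) and Lemma 9.

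For part 3, put $\mathcal R_n=\operatorname{Ext}_n(1+H_n)^{-1}\operatorname{Avg}_n$ and $\mathcal R=(1+H)^{-1}$. These are self-adjoint contractions. We use the standard theorem that Mosco convergence implies strong convergence $\mathcal R_n\to\mathcal R$; see [M, Theorem 2.4.1] and, for varying spaces, [CKK, Appendix].

The function $v=(1+H_n)^{-1}\operatorname{Avg}_nf$ satisfies $\mathcal E_n(v)\le\|f\|_2^2$. Since $\alpha>0$ means $2A>1$, Lemma 9(2) gives
$$\|(1-\Pi_m)\mathcal R_n\|\le C(2A)^{-m/2}\qquad(n\ge m).$$
By strong convergence, $\mathcal R$ satisfies the same bound. Since $\Pi_m$ has finite rank,
$$\|\Pi_m(\mathcal R_n-\mathcal R)\|=\|(\mathcal R_n-\mathcal R)\Pi_m\|\to0.$$
Letting $n\to\infty$ and then $m\to\infty$ gives $\|\mathcal R_n-\mathcal R\|\to0$. So $\mathcal R$ is compact, and the eigenvalues converge by the min–max principle. ∎

**Proof of Corollary 3.** By (L) and (2), $J\ge\lambda(y-x)^{-1-2s}$. As noted in Section 3, $\beta=s$ if $i\le2$, and $\alpha=s$ if $i=1$. So $\mathcal F=\mathcal F^{\max}$ in every case, and $\lambda[u]_s^2\le\mathcal E(u)\le\Lambda[u]_s^2$ on $L^2$. Theorem 2(3) applies when $i=1$.

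The product of the two cells of a wire $w$ has area at least $1/(4N^2)$, and $y-x\le2j(w)/N$ on it. Up to null sets, these products are disjoint subsets of $\Delta$. Jensen's inequality and (U) therefore give
$$\mathcal E_n(\operatorname{Avg}_nu)\le2^{3+2s}\Lambda\,[u]_s^2.\tag{14}$$
For Lipschitz $u$, the functions $\operatorname{Avg}_nu$ are uniformly Lipschitz on $V_n$ and differ from $u$ by $O(1/N)$. So the proof of Proposition 5(2) gives $\mathcal E_n(\operatorname{Avg}_nu)\to\mathcal E(u)$. By (14) and density, this extends to all $u\in\mathcal F$. For $u\notin\mathcal F$, (M1) shows that the limit is $+\infty$. ∎

## 7. Sharpness

For $\theta:\mathbb N\to(0,\infty)$, consider the weights
$$r_{j,j'}=2^{1-2s}\Big(\frac{j'}j\Big)^{1+2s}\frac{\theta(j)}{\theta(j')}.$$
The product of weights along a path telescopes, and
$$N^2c(w)=\frac{i^2}{\theta(i)}\,\theta(j(w))\,(j(w)/N)^{-1-2s}.\tag{15}$$

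**Example 1: condition (a) does not follow from (U) and (L).** Take $\theta(j)=2+\cos(\pi\log_2j)$. Both bounds hold, for any $i$ and $s$. By (2) and (15), along even and odd $n$ the kernels $J_n$ converge pointwise to
$$\frac{i^2}{\theta(i)}\cdot\frac{2\pm\cos\big(\pi\log_2(i(y-x))\big)}{(y-x)^{1+2s}}.$$
These two kernels differ. By Lemma 6, all of (a)–(d) fail.

**Example 2: nonzero limits without (L).** Take $\theta(j)=1$ for even $j$ and $\theta(j)=1/j$ for odd $j$. Then (U) holds and (L) fails. Away from the diagonal, $J_n$ converges weakly, but not strongly, to a positive multiple of $(y-x)^{-1-2s}$. So Theorem 1 applies.

Alternatively, take $i=1$ and $\theta\equiv1$, and then replace $r_{1,1}$ and $r_{2,2}$ by $2^{1-2\alpha}$ and $2^{1-2\beta}$, for any $\alpha,\beta\le s$. Conductances do not increase, so (U) holds. By (2), each sequence $w_n(x,y)$ uses the modified weights only finitely often. So $J_n$ converges pointwise to a positive kernel, and every pair $\alpha,\beta\le s$ occurs in Theorem 2.

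If $\beta<\frac12<\alpha$, then $\mathbf 1_{(1/2,1)}$ lies in $\mathcal F^{\max}$ by (10), but it does not lie in $\mathcal F$. Thus $\mathcal F$ cannot be replaced by $\mathcal F^{\max}$ in Theorem 1.

**Example 3: the graph-directed structure is needed.** Let $i\ge2$, abandon (1), and set
$$N^2c(a,b)=(2+(-1)^a)\,((b-a)/N)^{-1-2s}.$$
Then (U) and (L) hold, and $\mathcal E_n(u)\to2[u]_s^2$ for Lipschitz $u$.

Choose nonzero Lipschitz functions $\chi,f\ge0$, compactly supported in $(0,\frac1i)$ and $(1-\frac1i,1)$ respectively. Put $v_n(a/N)=\eta(-1)^a\chi(a/N)$ on the left nodes and $v_n=f$ on the right nodes. Then $\operatorname{Ext}_nv_n\rightharpoonup f$. Summing separately over even and odd $a$ gives
$$\mathcal E_n(v_n)\longrightarrow2\iint_\Delta\frac{f(y)^2-\eta\chi(x)f(y)+\eta^2\chi(x)^2}{(y-x)^{1+2s}}.$$
For small $\eta>0$ this is less than $2[f]_s^2$, so (M1) fails for the limit energy. Hence the conjecture cannot be derived from the kernel bounds and (a) alone.

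**Example 4: the upper bound cannot be omitted.** Take $r_{j,2j}=1$, and $r_{j,j'}=12j$ for $j'\ne2j$. By induction on $k$, the $k$-th generation descendants of a wire $w$ of type $j$ have total conductance at most $(1+\frac1j)c(w)$. The inductive step is
$$1+\frac1{2j}+\frac{3\cdot2}{12j}=1+\frac1j.$$
Each pair of nodes keeps its conductance from the first level at which it is a wire. So for Lipschitz $u$,
$$\mathcal E_n(u)\uparrow\mathcal G(u)=\sum_{\{x,y\}}c_{xy}|u(x)-u(y)|^2,\qquad\sum c_{xy}\le2,\quad c_{01}=1.$$
Thus (a) holds.

Let $f_k=(1-kx)_+$. Then $\mathcal G(f_k)\ge1$, while $\mathcal G(f_m-f_k)\to0$ as $m,k\to\infty$ by dominated convergence. Since $f_m-f_k\to f_m$ in $L^2$ as $k\to\infty$, the form $\mathcal G$ is not lower semicontinuous on $\operatorname{Lip}(X)$. Every $\Gamma$-limit is lower semicontinuous, so no $\Gamma$-limit or Mosco limit agrees with $\mathcal G$ on Lipschitz functions.
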